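\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathbf P}
\newcommand{\esp}{\mathbb E}
\newcommand{\Ex}{\mathcal E}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bX}{\bs X}
\newcommand{\bW}{\bs W}
\newcommand{\bb}{\bs b}
\newcommand{\be}{\bs e}
\newcommand{\bu}{\bs u}
\newcommand{\bv}{\bs v}
\newcommand{\bw}{\bs w}
\newcommand{\bx}{\bs x}
\newcommand{\bbeta}{\bs\beta}
\newcommand{\bzeta}{\bs\zeta}
\newcommand{\hbeta}{\widehat{\bs\beta}}
\newcommand{\hb}{\widehat{\bs b}}
\newcommand{\Sig}{\mathbf\Sigma}
\newcommand{\hSig}{\widehat{\mathbf\Sigma}}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfI}{\mathbf I}
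\newcommand{\bfM}{\mathbf M}
\DeclareMathOperator{\tr}{tr}

\title{On the oracle inequality for the semi-supervised lasso:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec, Dalalyan, Grappin and Paris proved a sharp oracle inequality for the lasso when the covariance matrix is estimated from both labeled and unlabeled features and the linear model may be mis-specified. We give a short proof that uses no probabilistic inequality other than Markov's. It rests on two observations. The two noise terms of the original argument form a single sum, whose variance is controlled by the fact that the oracle predicts at least as well as zero. The lower bound on the sample covariance matrix comes from comparing matrix exponentials entry by entry. The sample size condition and all the constants of the risk bound are preserved, and the tuning parameter may be taken smaller.
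\end{abstract}

\section{Introduction}

Let $(\bX,Y)$ be a feature-label pair with values in $\R^p\times\R$ and regression function $f^\star(\bx)=\esp[Y|\bX=\bx]$. We observe $n$ copies $(\bX_1,Y_1),\dots,(\bX_n,Y_n)$ of the pair and $N-n\ge0$ further copies $\bX_{n+1},\dots,\bX_N$ of the feature vector, all independent. A linear predictor $f_{\bbeta}(\bx)=\bx^\top\bbeta$ is judged by its excess risk
\[
\Ex(f_{\bbeta})=\esp\big[(\bX^\top\bbeta-f^\star(\bX))^2\big].
\]
The function $f^\star$ need not be linear. With $\Sig=\esp[\bX\bX^\top]$ and $\bb=\esp[Y\bX]$, we have
\begin{equation}\label{eq:risk}
\Ex(f_{\bbeta})-\Ex(f_{\bs 0})=\bbeta^\top\Sig\bbeta-2\bb^\top\bbeta .
\end{equation}
Labels are needed to estimate $\bb$ but not to estimate $\Sig$. This led \citet{BDGP} to the following semi-supervised version of the lasso of \citet{Tib96}:
\begin{equation}\label{eq:lasso}
\hbeta\in\underset{\bbeta\in\R^p}{\arg\min}\Big\{\bbeta^\top\hSig\bbeta-2\hb^\top\bbeta+2\lambda\|\bbeta\|_1\Big\},
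\qquad
\hSig=\frac1N\sum_{i=1}^N\bX_i\bX_i^\top,\quad
\hb=\frac1n\sum_{i=1}^nY_i\bX_i .
\end{equation}
They study it under two assumptions.
\begin{description}
\item[(A1)] $Y$ and $\bX$ are centered and square integrable, and each coordinate $X^j$ of $\bX$ has variance one.
\item[(A2)] Almost surely $|Y|\le B_Y$ and $\max_j|X^j|\le B_X$, for some positive constants $B_Y$ and $B_X$.
\end{description}

Their main result is an oracle inequality for $\Ex(f_{\hbeta})$ with leading constant one. The present note proves it again, more simply. Specifically:
\begin{itemize}
\item One variance identity replaces two applications of Bernstein's inequality and a separate lemma on the norm of the oracle.
\item A direct argument replaces the matrix Chernoff inequality, and with it Lieb's concavity theorem, at no cost in the constant.
\item The resulting proof is self-contained, and it covers a wider range of $\lambda$.
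\end{itemize}
Here is the statement when the variables are bounded by one. The general form is Theorem~\ref{thm:main}, and the compatibility constant $\kappa$ is defined in Section~\ref{sec:not}.

\begin{theorem*}
Suppose that (A2) holds with $B_X=B_Y=1$. Let $\delta\in(0,1)$ and $L=\log(3p/\delta)$. If $N\ge18p\|\Sig^{-1}\|L$ and $\lambda\ge4(L/n)^{1/2}+8L/(3n)$, then for each fixed $J\subseteq\{1,\dots,p\}$, with probability at least $1-\delta$,
\begin{equation}\label{eq:soi}
\Ex(f_{\hbeta})\le\inf_{\bbeta\in\R^p}\bigg\{\Ex(f_{\bbeta})+4\lambda\|\bbeta_{J^c}\|_1+\frac{9\lambda^2|J|}{2\kappa_{\hSig}(J,3)}\bigg\}.
\end{equation}
\end{theorem*}

Section~\ref{sec:not} fixes the notation. Section~\ref{sec:rel} recalls the original theorem and proof, and identifies the ideas we borrow. The result is stated in Section~\ref{sec:res}, discussed in Section~\ref{sec:con} and proved in Section~\ref{sec:proofs}.

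\section{Notations}\label{sec:not}

We write $[p]=\{1,\dots,p\}$, $\|\bv\|_q$ for the $\ell_q$-norm of a vector, and $\|\bfA\|$ for the spectral norm of a matrix. For $J\subseteq[p]$, the vector $\bv_J$ agrees with $\bv$ on $J$ and vanishes elsewhere. For symmetric matrices, $\bfA\succeq\bfA'$ means that $\bfA-\bfA'$ is positive semi-definite. The compatibility constant of a matrix $\bfA\succeq0$ is
\begin{equation}\label{eq:kappa}
\kappa_{\bfA}(J,3)=\inf\bigg\{\frac{9|J|\;\bv^\top\bfA\bv}{(3\|\bv_J\|_1-\|\bv_{J^c}\|_1)^2}\;:\;\|\bv_{J^c}\|_1<3\|\bv_J\|_1\bigg\},
\end{equation}
with $\inf\emptyset=+\infty$. Since $\|\bv_J\|_1^2\le|J|\,\|\bv\|_2^2$, it is at least the smallest eigenvalue of $\bfA$.

Throughout, $\Sig$ is invertible, as any condition involving $\|\Sig^{-1}\|$ presupposes. For $\delta\in(0,1)$ we set
\[
L=\log(3p/\delta),\qquad R=B_X^2\,p\,\|\Sig^{-1}\|,\qquad \bW_i=\Sig^{-1/2}\bX_i .
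\]
Thus $\esp[\bW_i\bW_i^\top]=\bfI_p$, and under (A2) we have $\|\bW_i\|_2^2\le R$ almost surely.

\section{Brief overview of related work}\label{sec:rel}

The result to be proved is the one announced in the introduction of \citet{BDGP}. Its complete form reads as follows in our notation (statements are numbered as in the arXiv version).

\begin{theorem}[Theorem 7 in \citealp{BDGP}]\label{thm:old}
Assume (A1) and (A2), fix $J\subseteq[p]$ and $\delta\in(0,1)$, and put $L'=\log(6p/\delta)$. If
\[
N\ge18RL\qquad\text{and}\qquad
\lambda\ge8B_XB_Y\Big(\frac{L'}n\Big)^{1/2}\bigg[1+\frac{B_X}3\Big(\frac{L'}n\Big)^{1/2}\bigg],
\]
then \eqref{eq:soi} holds with probability at least $1-\delta$.
\end{theorem}

The version in their introduction has $B_X=B_Y=1$ and the milder condition $\lambda\ge4(2L'/n)^{1/2}+8L'/(3n)$. We cover both.

The original proof, which is the only one we know of, goes through eight auxiliary statements (Lemmas 1--5 and Propositions 1, 3 and 4). It compares $\hbeta$ with a deterministic oracle $\bbeta$ by means of the Moreau--Rockafellar theorem. It bounds $\hb-\bb$ and $(\Sig-\hSig)\bbeta$ separately by Bernstein's inequality, the latter after estimating the norm of $\bbeta$ by strong convexity. It then takes $\hSig\succeq\frac23\Sig$ from the matrix Chernoff inequality.

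We keep the outline of that proof: the same oracle, a bound on the noise in sup-norm, and the event $\hSig\succeq\frac23\Sig$. Our deterministic step is a condensed form of theirs, which in turn descends from \citet{KLT11}, \citet{Sun12} and \citet{DHL}. The difference lies in how the two probabilistic facts are obtained.

The matrix Chernoff inequality goes back to \citet{AW02}, who used the Golden--Thompson inequality. The form needed here is Remark~5.3 of \citet{T12} and rests on Lieb's concavity theorem. Our Lemma~\ref{lem:cov} is a special case of it, so only the proof is at issue. That proof combines three known ideas.
\begin{itemize}
\item \citet{MJCFT} bound the trace of a matrix exponential through a differential inequality, which they derive from exchangeable pairs and a mean value trace inequality.
\item Our differential inequality comes instead from leaving one observation out. In dimension one this is the size-bias argument of \citet{GG11} and \citet{AB15}.
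\item The basis in Lemma~\ref{lem:rank1}, and the shift that makes all entries nonnegative, were used by \citet{Kat16} to prove the rank-one case of Stahl's theorem (the former BMV conjecture).
\end{itemize}
Stahl's theorem in full was applied to smallest eigenvalues by \citet{T25}, who obtains finer comparisons than we need. We have not seen the combination below in the literature. None of the results just cited is assumed in the proofs.

\section{Risk bounds in the semi-supervised setting}\label{sec:res}

\begin{theorem}\label{thm:main}
Assume (A2), and fix $J\subseteq[p]$ and $\delta\in(0,1)$. If
\begin{equation}\label{eq:cond}
N\ge18RL\qquad\text{and}\qquad
\lambda\ge B_XB_Y\bigg[4\Big(\frac Ln\Big)^{1/2}+\frac{8L}{3n}\bigg],
\end{equation}
then the estimator \eqref{eq:lasso} satisfies \eqref{eq:soi} with probability at least $1-\delta$.
\end{theorem}

This contains Theorem~\ref{thm:old}. The conclusion and the condition on $N$ are identical. Moreover $L<L'$, and (A1) forces $B_X\ge1$, so every $\lambda$ allowed in Theorem~\ref{thm:old} satisfies \eqref{eq:cond}. The same is true of the milder condition quoted after that theorem. Assumption (A1) plays no other role.

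As in \citet{BDGP}, a deterministic bound follows.

\begin{cor}\label{cor:pop}
Under (A2) and \eqref{eq:cond}, with probability at least $1-\delta$,
\[
\Ex(f_{\hbeta})\le\min_{J\subseteq[p]}\,\inf_{\bbeta\in\R^p}\bigg\{\Ex(f_{\bbeta})+4\lambda\|\bbeta_{J^c}\|_1+\frac{27\lambda^2|J|}{4\kappa_{\Sig}(J,3)}\bigg\}.
\]
\end{cor}

Since $1/\kappa_{\Sig}(J,3)\le\|\Sig^{-1}\|$, this includes their Corollary 1.

\section{Conclusion}\label{sec:con}

The oracle inequality for the mis-specified semi-supervised lasso needs only the spectral theorem, Markov's inequality and the first-order optimality condition. Two features of the problem make this possible. The oracle enters the noise only through the right-hand side of \eqref{eq:risk}, which is nonpositive. Each observation perturbs $\hSig$ by a matrix of rank one, and such a perturbation can be followed entry by entry. We have not revisited the transductive and well-specified bounds of \citet{BDGP}, which are separate results and do not require $N$ to exceed $p$.

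\section{Proofs}\label{sec:proofs}

We bound the sample covariance matrix from below, then bound the noise, and finally deduce the theorem.

\subsection{The sample covariance matrix}

\begin{lemma}\label{lem:rank1}
For every symmetric $p\times p$ matrix $\bfH$ and every $\bw\in\R^p$,
\[
\bw^\top e^{-\bfH-\bw\bw^\top}\bw\ge e^{-\|\bw\|_2^2}\;\bw^\top e^{-\bfH}\bw
\qquad\text{and}\qquad
\tr e^{-\bfH-\bw\bw^\top}\le\tr e^{-\bfH}.
\]
\end{lemma}

\begin{proof}
We may assume $\bw\ne\bs0$. Let $\be_1=\bw/\|\bw\|_2$, and let $\be_2,\dots,\be_p$ be an orthonormal basis of $\bw^\perp$ that diagonalizes the quadratic form of $\bfH$ on $\bw^\perp$. Choose their signs so that $\be_1^\top\bfH\be_k\le0$ for $k\ge2$. In the basis $\be_1,\dots,\be_p$, the three matrices
\[
-\bfH-\|\bw\|_2^2\,\bfI_p,\qquad-\bfH-\bw\bw^\top,\qquad-\bfH
\]
have the same nonnegative off-diagonal entries, and their diagonal entries are nondecreasing from left to right. Adding $c\bfI_p$ to all three, with $c$ large, makes every entry nonnegative and multiplies each exponential by $e^c$. On matrices with nonnegative entries, the exponential series preserves the entrywise order. Hence, in this basis,
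\[
e^{-\|\bw\|_2^2}\,e^{-\bfH}\le e^{-\bfH-\bw\bw^\top}\le e^{-\bfH}\qquad\text{entry by entry.}
\]
Take the $(1,1)$ entry of the first inequality and the trace of the second.
\end{proof}

\begin{lemma}\label{lem:cov}
Under (A2), the event $\hSig\succeq\frac23\Sig$ fails with probability at most $p\,e^{-N/(18R)}$.
\end{lemma}

\begin{proof}
Put $\bfM=\sum_{i=1}^N\bW_i\bW_i^\top$, $\bfM_i=\bfM-\bW_i\bW_i^\top$ and $F(t)=\esp\tr e^{-t\bfM}$. As $\bfM$ is bounded, we may differentiate under the expectation. For $t>0$,
\begin{align*}
-F'(t)=\sum_{i=1}^N\esp\big[\bW_i^\top e^{-t\bfM}\bW_i\big]
&\ge e^{-tR}\sum_{i=1}^N\esp\big[\bW_i^\top e^{-t\bfM_i}\bW_i\big]\\
&=e^{-tR}\sum_{i=1}^N\esp\tr e^{-t\bfM_i}\;\ge\;Ne^{-tR}F(t).
\end{align*}
The two inequalities are those of Lemma~\ref{lem:rank1}, with $\bfH=t\bfM_i$ and $\bw=\sqrt t\,\bW_i$. The equality between them holds because $\bW_i$ is independent of $\bfM_i$ and $\esp[\bW_i\bW_i^\top]=\bfI_p$. Thus $(\log F)'(t)\le-N(1-tR)$, and $F(0)=p$ gives $F(t)\le p\exp(-Nt+NRt^2/2)$.

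If $\hSig\succeq\frac23\Sig$ fails, then $\bfM=N\Sig^{-1/2}\hSig\Sig^{-1/2}$ has an eigenvalue below $2N/3$, so that $\tr e^{-t\bfM}>e^{-2Nt/3}$. By Markov's inequality, this has probability at most $p\exp(-Nt/3+NRt^2/2)$. Take $t=1/(3R)$.
\end{proof}

\subsection{The noise}

\begin{lemma}\label{lem:noise}
Assume (A2) and \eqref{eq:cond}. Let $\bbeta$ be a deterministic vector with $\Ex(f_{\bbeta})\le\Ex(f_{\bs0})$, and let
\[
\bzeta=(\hb-\hSig\bbeta)-(\bb-\Sig\bbeta).
\]
Then $\prob(\|\bzeta\|_\infty>\lambda/2)\le2p\,e^{-L}$.
\end{lemma}

\begin{proof}
Set $r_i=Y_i/n-\bX_i^\top\bbeta/N$ for $i\le n$, and $r_i=-\bX_i^\top\bbeta/N$ for $i>n$. Then $\bzeta=\sum_{i=1}^N(r_i\bX_i-\esp[r_i\bX_i])$ is a sum of independent vectors. Expanding the squares and using \eqref{eq:risk}, we find
\begin{equation}\label{eq:var}
\sum_{i=1}^N\esp[r_i^2]=\frac{\esp[Y^2]}n+\frac{\Ex(f_{\bbeta})-\Ex(f_{\bs0})}N\le\frac{B_Y^2}n .
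\end{equation}
The hypothesis on $\bbeta$ also gives $\|\Sig^{1/2}\bbeta\|_2^2\le2\esp[Y\bX^\top\bbeta]\le2B_Y\|\Sig^{1/2}\bbeta\|_2$. Hence $|\bX_i^\top\bbeta|=|\bW_i^\top\Sig^{1/2}\bbeta|\le2B_Y\sqrt R$. Since $N\ge n$ and $N\ge18RL$, we have $N\ge4\sqrt{RLn}$, and so
\begin{equation}\label{eq:sup}
|r_i|\le B_Y\Big(\frac1n+\frac1{2\sqrt{Ln}}\Big).
\end{equation}

The rest is the usual exponential moment argument. Fix $j\in[p]$ and a sign, and let $Z_i=\pm(4L/\lambda)\,r_iX_i^j$. By \eqref{eq:var}, \eqref{eq:sup} and the condition on $\lambda$,
\[
\sum_{i=1}^N\esp[Z_i^2]\le\frac{16L^2B_X^2B_Y^2}{n\lambda^2}\le L,
\qquad
|Z_i|\le\frac{B_XB_Y}\lambda\bigg[\frac{4L}n+2\Big(\frac Ln\Big)^{1/2}\bigg]\le\frac32 .
\]
We have $e^x\le1+x+x^2$ for $x\le3/2$, because $(e^x-1-x)/x^2$ is increasing and is less than $1$ at $3/2$. It follows that $\esp[e^{Z_i}]\le\exp(\esp[Z_i]+\esp[Z_i^2])$. By independence and Markov's inequality,
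\[
\prob(\pm\zeta_j>\lambda/2)=\prob\Big(\sum_{i=1}^N(Z_i-\esp[Z_i])>2L\Big)\le e^{-2L+L}=e^{-L}.
\]
Sum over the $2p$ choices of coordinate and sign.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:pop}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bbeta$ minimize $\Ex(f_{\bbeta})+4\lambda\|\bbeta_{J^c}\|_1$. A minimizer exists because $\Sig$ is positive definite. It is deterministic and attains the infimum in \eqref{eq:soi}, and comparison with $\bs0$ shows that $\Ex(f_{\bbeta})\le\Ex(f_{\bs0})$. By Lemmas~\ref{lem:cov} and~\ref{lem:noise}, with probability at least $1-3pe^{-L}=1-\delta$,
\begin{equation}\label{eq:event}
\hSig\succeq\tfrac23\Sig\qquad\text{and}\qquad\|\bzeta\|_\infty\le\lambda/2 .
\end{equation}
We work on this event and write $\bu=\hbeta-\bbeta$.

For $s\in(0,1)$, the objective in \eqref{eq:lasso} is no smaller at $\hbeta-s\bu$ than at $\hbeta$, and $\|\hbeta-s\bu\|_1\le(1-s)\|\hbeta\|_1+s\|\bbeta\|_1$. Dividing by $2s$ and letting $s\to0$ gives the first inequality in
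\begin{equation}\label{eq:foc}
\bu^\top(\hSig\hbeta-\hb)\le\lambda\big(\|\bbeta\|_1-\|\hbeta\|_1\big)\le\lambda\big(\|\bu_J\|_1-\|\bu_{J^c}\|_1+2\|\bbeta_{J^c}\|_1\big).
\end{equation}
The second is the triangle inequality, applied on $J$ and on $J^c$. Let $D=3\|\bu_J\|_1-\|\bu_{J^c}\|_1$. Using \eqref{eq:risk}, then the definition of $\bzeta$, then \eqref{eq:event} and \eqref{eq:foc}, we obtain
\begin{align*}
\Ex(f_{\hbeta})-\Ex(f_{\bbeta})
&=\bu^\top\Sig\bu+2\bu^\top(\Sig\bbeta-\bb)\\
&=\bu^\top(\Sig-2\hSig)\bu+2\bu^\top\bzeta+2\bu^\top(\hSig\hbeta-\hb)\\
&\le-\tfrac12\bu^\top\hSig\bu+\lambda D+4\lambda\|\bbeta_{J^c}\|_1 .
\end{align*}
If $D\le0$, this proves \eqref{eq:soi}. If $D>0$, then $J\neq\emptyset$ and \eqref{eq:kappa} applies to $\bu$. With $\kappa=\kappa_{\hSig}(J,3)$, which is positive by \eqref{eq:event}, it yields
\[
\lambda D-\tfrac12\bu^\top\hSig\bu\le\lambda D-\frac{\kappa D^2}{18|J|}\le\frac{9\lambda^2|J|}{2\kappa}.\qedhere
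\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pop}]
The bound to be proved is deterministic, so we may run the preceding proof with a set $J$ that minimizes it. On the event \eqref{eq:event} we have $\kappa_{\hSig}(J,3)\ge\frac23\kappa_{\Sig}(J,3)$, and the claim follows from \eqref{eq:soi}.
\end{proof}

\end{document}
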